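\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Bad}{\mb{Bad}}
\newcommand{\Sing}{\mb{Sing}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Del}{\Delta}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
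\newcommand{\ldel}{\underline{\delta}}
\newcommand{\udel}{\overline{\delta}}

\begin{document}

\title[Affine forms with prescribed shifts]{A variational principle for affine forms with prescribed shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider any Borel class of real $m\times n$ matrices defined by the behavior of the successive minima up to constant factors. We show that, with no loss of Hausdorff or packing dimension, the approximation to each of finitely many shifts can be locked to a successive minimum. A rational shift can be locked to the minimum selected by an arbitrary rational flag, and an irrational shift to the last one. For rational shifts we obtain a complete inhomogeneous version of the variational principle of Das, Fishman, Simmons and Urba\'nski. As an application, we determine the dimension of the set of matrices that are infinitely badly approximable for one finite family of shifts and singular for another finite family of rational shifts.
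\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
Fix positive integers $m,n$, put $d=m+n$, and let $M_{m,n}(\bR)$ be the space of real $m\times n$ matrices. A \textit{shift} is a vector $\mb b\in\bR^m\setminus\bZ^m$. It is \textit{rational} if $\mb b\in\bQ^m$ and \textit{irrational} otherwise. Writing $\|\cdot\|_\bZ$ for the distance to the integer lattice, we consider two opposite kinds of behavior of the affine form $A\mb q-\mb b$. The matrix $A$ belongs to $\Bad^{\mb b}(\infty)$ if $(A,\mb b)$ is \textit{infinitely badly approximable}, that is,
\[
\|\mb q\|^{\frac nm}\|A\mb q-\mb b\|_\bZ\to\infty\quad\text{as }\|\mb q\|\to\infty,\ \mb q\in\bZ^n .
\]
It belongs to $\Sing^{\mb b}$ if $(A,\mb b)$ is \textit{singular}, that is,
\[
X^{\frac nm}\min_{\mb q\in\bZ^n,\ \|\mb q\|\le X}\|A\mb q-\mb b\|_\bZ\to0\quad\text{as }X\to\infty .
\]

Both properties can be read off from a trajectory of grids. Let
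\[
a_t=\begin{pmatrix}e^{t/m}I_m&\\&e^{-t/n}I_n\end{pmatrix},\qquad
u_A=\begin{pmatrix}I_m&A\\&I_n\end{pmatrix},\qquad
\wt{\mb b}=\begin{pmatrix}\mb b\\ \mb 0\end{pmatrix}\in\bR^d .
\]
For $t\ge0$, let $\lam_j(A,t)$ be the $j$-th successive minimum of $a_tu_A\bZ^d$, and let $\Del_{\mb b}(A,t)$ be the distance from the origin to the grid $a_tu_A(\bZ^d+\wt{\mb b})$. Then
\begin{equation}\label{Eq_dani}
\begin{split}
A\in\Bad^{\mb b}(\infty)&\iff\Del_{\mb b}(A,t)\to\infty,\\
A\in\Sing^{\mb b}&\iff\Del_{\mb b}(A,t)\to0 .
\end{split}
\end{equation}
The first equivalence is in \cite[Subsection 1.3]{Kim25}, and the second is a rescaling of the definition.

The homogeneous theory is well understood. For $d\ge3$, the set of singular matrices, defined by $\lam_1(A,t)\to0$, has Hausdorff and packing dimension
\[
D=mn-\frac{mn}{m+n};
\]
see \cite{C11,CC16,KKLM17,DFSU}. Far more generally, the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU} gives both dimensions of every Borel set defined by the functions $\lam_j(A,t)$ up to constant factors. The inhomogeneous problem was raised in \cite[Section 5.8]{DFSU}.

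Kim \cite{Kim25} characterized $\Bad^{\mb b}(\infty)$ by a transference principle. He conjectured that its dimension is $D$ for every shift when $d\ge3$, and proved this for $m=1$. Mirzadeh \cite{Mir26a} has recently proved the conjecture. He also showed that $\Sing^{\mb b}$ has dimension $D$ for rational $\mb b$, matching an upper bound of Aggarwal \cite{Agg26}. For a finite family $\cB$ of shifts, he showed that $\bigcap_{\mb b\in\cB}\Bad^{\mb b}(\infty)$ has dimension $D$ provided that a single $\mb y\in\bZ^m$ satisfies $\mb b\cdot\mb y\notin\bZ$ for all $\mb b\in\cB$. He settled the remaining families when $(m,n)=(2,1)$. For the different problem in which $A$ is fixed and $\mb b$ varies, see \cite{KN26}.

The constructions in \cite{Kim25,Mir26a} follow one short vector at a time. Kim suggested in \cite[Subsection 1.4]{Kim25} that the structure behind the variational principle might itself be adapted to a shift. We do this for all templates and for several shifts at once.

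\subsection{Main results}
We call a Borel set $S\subset M_{m,n}(\bR)$ a \textit{homogeneous class} if, together with any $A$, it contains every $A'$ such that $\lam_j(A',t)\asymp\lam_j(A,t)$ for all $j$. Given a flag $0=V_0\subset V_1\subset\dots\subset V_d=\bR^d$ of rational subspaces with $\dim V_j=j$, we define the \textit{level} of a shift by
\[
\ell(\mb b)=\begin{cases}\min\{j:\wt{\mb b}\in V_j+\bZ^d\}&\text{if $\mb b$ is rational},\\ d&\text{if $\mb b$ is irrational}.\end{cases}
\]
Two sets are said to have \textit{the same dimensions} if their Hausdorff dimensions agree and their packing dimensions agree.

\begin{thm}\label{Thm_1}
Fix a rational flag and a finite set $\cB$ of shifts. For every nonempty homogeneous class $S$, the set
\[
\{A\in S:\Del_{\mb b}(A,t)\asymp\lam_{\ell(\mb b)}(A,t)\text{ for all }\mb b\in\cB\}
\]
is nonempty and has the same dimensions as $S$.
\end{thm}

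Our main application solves the problem of finite families, with both kinds of behavior allowed together. Let $\cB$ be a finite set of shifts and $\cC$ a finite set of rational shifts, not both empty. Put
\[
E(\cB,\cC)=\bigcap_{\mb b\in\cB}\Bad^{\mb b}(\infty)\cap\bigcap_{\mb c\in\cC}\Sing^{\mb c}.
\]
A rational subspace $W$ with $1\le\dim W\le d-1$ is called \textit{separating} if $W+\bZ^d$ contains $\wt{\mb c}$ for every $\mb c\in\cC$ and contains no $\wt{\mb b}$ with $\mb b\in\cB$. For $1\le r\le s\le d-1$, let
\[
\Sing(r,s)=\{A:\lam_r(A,t)\to0\text{ and }\lam_{s+1}(A,t)\to\infty\}.
\]

\begin{thm}\label{Thm_2}
If there is no separating subspace, then $E(\cB,\cC)$ is empty. Otherwise, let $r$ and $s$ be the least and the greatest dimension of a separating subspace. Then $E(\cB,\cC)$ is a subset of $\Sing(r,s)$ with the same dimensions.
\end{thm}

The sets $\Sing(r,s)$ involve no shifts, and their dimensions have been evaluated in \cite{Mir26b}. We will only need the earlier result of \cite{DFSU} that $\Sing(1,2)$ has dimension $D$ when $d\ge3$.

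\begin{cor}\label{Cor_1}
Let $\cB$ be a nonempty finite set of shifts.
\begin{enumerate}
\item If $n\ge2$, then $\bigcap_{\mb b\in\cB}\Bad^{\mb b}(\infty)$ has Hausdorff and packing dimension $D$.
\item If $n=1$, the same holds when there are $\mb y_1,\dots,\mb y_{m-1}\in\bZ^m$ such that each $\mb b\in\cB$ satisfies $\mb b\cdot\mb y_i\notin\bZ$ for some $i$. Otherwise the intersection is contained in $\bQ^m$.
\end{enumerate}
\end{cor}

\begin{rem}
Intermediate pairs $(r,s)$ do occur. Let $1\le r,k\le m$. Let $\cC$ and $\cB$ represent the nonzero elements of subgroups of $\bR^m/\bZ^m$ isomorphic to $(\bZ/2)^r$ and $(\bZ/3)^k$, respectively. Reducing $W\cap\bZ^d$ modulo $2$ and $3$, one sees that the dimensions of separating subspaces are the integers in $[r,d-k]$. Thus $E(\cB,\cC)$ is empty if $r+k>d$, and otherwise it has the dimensions of $\Sing(r,d-k)$.
\end{rem}

For a single shift, Theorem \ref{Thm_1} gives Kim's conjecture at every rate.

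\begin{cor}\label{Cor_2}
Let $\psi$ be any positive function on $[0,\infty)$.
\begin{enumerate}
\item For every shift $\mb b$, the set $\{A:\Del_{\mb b}(A,t)\gg\psi(t)\}$ has the same dimensions as $\{A:\lam_d(A,t)\gg\psi(t)\}$.
\item For every rational shift $\mb c$, the set $\{A:\Del_{\mb c}(A,t)\ll\psi(t)\}$ has the same dimensions as $\{A:\lam_1(A,t)\ll\psi(t)\}$.
\end{enumerate}
\end{cor}

\subsection{Dynamical discussion}
Fix $N\ge1$. The grids attached to the shifts in $N^{-1}\bZ^m$ are determined by a point of $\SL_d(\bR)/\Gamma(N)$, where $\Gamma(N)$ is the principal congruence subgroup. Their distances to the origin record which cusps a trajectory visits. In Theorem \ref{Thm_1} all these cusps come from one flag. We now let them vary with time.

The \textit{$N$-profile} of $A$ is the finite family of functions $\lam_j(A,t)$ and $\Del_{\mb b}(A,t)$, where $1\le j\le d$ and $\mb b\in N^{-1}\bZ^m\setminus\bZ^m$. A Borel set $S$ is an \textit{$N$-class} if, together with any $A$, it contains every matrix with the same $N$-profile up to constant factors.

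A template $\mb f$ in the sense of \cite{DFSU} is a piecewise linear model for the functions $\log\lam_j$. It has explicit lower and upper contraction rates $\ldel(\mb f)$ and $\udel(\mb f)$. In Subsection \ref{subsec_3.1} we recall these notions and define \textit{marked templates} $(\mb f,M)$, in which each gap of $\mb f$ is labeled by a submodule of $(\bZ/N)^d$. A marked template is a model for an $N$-profile, and we say that $A$ \textit{follows} it if the model is correct up to constant factors.

\begin{thm}\label{Thm_3}
Every matrix follows a marked template modulo $N$, and every marked template is followed by some matrix. For every nonempty $N$-class $S$,
\[
\dim_HS=\sup\ldel(\mb f)\qquad\text{and}\qquad\dim_PS=\sup\udel(\mb f),
\]
where the suprema are over the marked templates $(\mb f,M)$ followed by members of $S$.
\end{thm}

We do not describe all possible profiles for irrational shifts. For those we only obtain the extremal behavior $\Del_{\mb b}\asymp\lam_d$.

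\subsection{Discussion of the proofs}
All upper bounds come from \cite{DFSU}, so our task is to construct enough matrices. As in \cite{DFSU}, we carry a rational flag along the trajectory and keep its successive quotients, the blocks, in compact sets. We take from that paper the reduction to templates with well separated corners, and give the construction itself in full.

The shifts matter when a block splits. The new subspaces must then be close to a given real position, lie in a given class modulo $N$, and stay away from all the irrational shifts. We find them by applying high powers of a regular unipotent matrix. This extends to flags the recurrence argument used for a single vector in \cite[Subsection 4.3]{Mir26a}.

Such a choice can be impossible if the shifts have drifted into a bad configuration of torsion points, such as the three points of order two in a $2$-torus. A theorem of B.~H.~Neumann shows that there are only finitely many such configurations. We avoid them by means of a height function. Its lattice part is of the type used in \cite{EMM98,BQ12}, and its grid part uses the avoidance idea of \cite{Kle99,ET11}.

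\vspace{3mm}
\textit{Structure of the paper.}
Section \ref{sec2} derives Theorem \ref{Thm_2} and the corollaries from Theorem \ref{Thm_1}. Section \ref{sec3} contains the tools for the construction. Section \ref{sec4} carries it out and proves Theorems \ref{Thm_1} and \ref{Thm_3}.

\vspace{3mm}
\textit{Convention.}
We use Euclidean norms and the associated operator norms. Constants implied by $\ll$, $\gg$ and $\asymp$ never depend on $t$, but in the statements above they may depend on $A$. For a grid $x+\Lam$, we write $\Del(x+\Lam)$ for its distance to the origin. The covolume of a lattice in its span is denoted by $\vol$, and $\kappa=\frac1m+\frac1n$, so that $a_tu_Xa_{-t}=u_{e^{\kappa t}X}$.

\section{Transference through flags}\label{sec2}
The link between grids and successive minima is the following.

\begin{prop}\label{Prop_grid}
Let $\Lam$ be a lattice in $\bR^d$, let $V$ be a subspace spanned by vectors of $\Lam$, and let $x\in\bR^d$.
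\begin{enumerate}
\item If $x\in V+\Lam$ and $V$ is spanned by lattice vectors of length at most $R$, then $\Del(x+\Lam)\le dR$.
\item If $Nx\in\Lam$, $x\notin V+\Lam$, and all vectors of $\Lam\setminus V$ have length at least $R$, then $\Del(x+\Lam)\ge R/N$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), take a point of the grid in $V$ and reduce it modulo a basis of $V$ made of the given vectors. For (2), note that $N$ times any point of the grid lies in $\Lam\setminus V$.
\end{proof}

In particular, for every shift $\mb b$ and every shift $\mb c\in N^{-1}\bZ^m$,
\begin{equation}\label{Eq_trivial}
\Del_{\mb b}(A,t)\le d\lam_d(A,t)\qquad\text{and}\qquad\Del_{\mb c}(A,t)\ge\lam_1(A,t)/N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm_2}]
Let $A\in E(\cB,\cC)$. By \eqref{Eq_dani}, \eqref{Eq_trivial} and Minkowski's second theorem, $\lam_1(A,t)\to0$ and $\lam_d(A,t)\to\infty$. Consider any sequence of times tending to infinity along which all the minima converge in $[0,\infty]$. Let $j$ be either the number of zero limits or the number of finite limits. In both cases $1\le j\le d-1$, $\lam_j$ is bounded above, and $\lam_{j+1}$ is bounded below.

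Let $W$ be the span of the integer vectors realizing the first $j$ minima. By Proposition \ref{Prop_grid}, $W$ is separating at all large times of the sequence. Hence separating subspaces exist, at least $r$ limits are zero, and at most $s$ limits are finite. As the sequence was arbitrary, $A\in\Sing(r,s)$.

Conversely, suppose that separating subspaces exist. Let $G\subset\bR^d/\bZ^d$ be the finite group generated by the points $\wt{\mb c}$, and let $r_0\ge1$ be least such that $G$ can be generated by $r_0$ elements. A subtorus containing $G$ has dimension at least $r_0$. By the elementary divisor theorem, it has an $r_0$-dimensional subtorus that still contains $G$. Thus $r=r_0$, and there are separating subspaces $V_r\subset V_s$ of dimensions $r$ and $s$.

Complete them to a rational flag. Then $\ell(\mb c)\le r$ for $\mb c\in\cC$ and $\ell(\mb b)\ge s+1$ for $\mb b\in\cB$. Now apply Theorem \ref{Thm_1} to $\cB\cup\cC$ and $S=\Sing(r,s)$.
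\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_1}]
Here $\cC=\varnothing$. The subspace $\{\mb 0\}\times\bR^n$ and its rational lines are separating, so $r=1$ and $s\ge n$. If $s\ge2$, then $\Sing(1,s)$ lies between $\Sing(1,2)$ and the set of singular matrices, so both of its dimensions equal $D$.

Let $n=1$. We have $\wt{\mb b}\notin W+\bZ^d$ exactly when some integer vector orthogonal to $W$ has nonintegral product with $\wt{\mb b}$. Hence the condition in (2) is equivalent to $s\ge2$. If $A\in\Sing(1,1)$, then $\lam_1(A,t)<\lam_2(A,t)$ for large $t$, so the first minimum is eventually realized by one fixed integer vector. Its image tends to zero, which forces $A\in\bQ^m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_2}]
In each case the first set is contained in the second by \eqref{Eq_trivial}, and the second is a homogeneous class. Apply Theorem \ref{Thm_1} with a flag for which $\ell(\mb b)=d$, respectively $\ell(\mb c)=1$.
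\end{proof}

\section{Preliminaries for the dimension estimates}\label{sec3}
\subsection{Templates and markings}\label{subsec_3.1}
Let $\mb f=(f_1,\dots,f_d):[0,\infty)\to\bR^d$ be continuous and piecewise linear, with $f_1\le\dots\le f_d$. Put $F_j=f_1+\dots+f_j$. We call $j$ a \textit{cut} at time $t$ if $f_j(t)<f_{j+1}(t)$ or $j\in\{0,d\}$. Following \cite{DFSU}, $\mb f$ is a \textit{template} if
\begin{itemize}
\item all slopes of the $f_j$ lie in $[-\frac1n,\frac1m]$;
\item on every interval on which $j$ is a cut, $F_j$ is convex with slopes of the form $\frac{p_j}m-\frac{q_j}n$, where $0\le p_j\le m$ and $0\le q_j\le n$ are integers with $p_j+q_j=j$.
\end{itemize}
On an open interval of linearity the cuts and the integers $p_j$ are constant, and we call $(p_j)$ the \textit{type} of $\mb f$. For consecutive cuts $i<j$, the bounds on the slopes give $p_j\ge p_i$ and $q_j\ge q_i$. Summing over such pairs, let
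\[
\delta(\mb f,t)=\sum p_j(q_j-q_i).
\]
The numbers $\ldel(\mb f)$ and $\udel(\mb f)$ are the lower and upper limits of $\frac1T\int_0^T\delta(\mb f,t)\,dt$ as $T\to\infty$.

Put $\mb h_A(t)=(\log\lam_j(A,t))_{j}$, and write $\mb f\sim\mb g$ if $\mb f-\mb g$ is bounded.

\begin{thm}[Variational principle, \cite{DFSU}]\label{Thm_DFSU}
For every $A$ there is a template $\mb f\sim\mb h_A$. Let $\mathcal S$ be a set of continuous functions $[0,\infty)\to\bR^d$ that is Borel for the compact-open topology and closed under $\sim$. Then the Hausdorff and packing dimensions of $\{A:\mb h_A\in\mathcal S\}$ are the suprema of $\ldel(\mb f)$ and $\udel(\mb f)$, respectively, over the templates $\mb f\in\mathcal S$.
\end{thm}

It follows that every nonempty Borel set $S$ of matrices satisfies
\begin{equation}\label{Eq_upper}
\dim_HS\le\sup\{\ldel(\mb f):\mb f\text{ is a template},\ \mb f\sim\mb h_A\text{ for some }A\in S\},
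\end{equation}
and likewise for $\dim_P$ and $\udel$. Indeed, each dimension of $S$ is the supremum of the dimensions of its compact subsets \cite{Mat95,JP95}. For compact $S$, the functions equivalent to some $\mb h_A$ with $A\in S$ form an $F_\sigma$ set, to which the theorem applies.

A time $t>0$ is a \textit{split} if some $j$ is a cut just after $t$ but not at $t$. It is a \textit{merger} if some $j$ is a cut just before $t$ but not at $t$. It is a \textit{transfer} if $p_j$ increases at $t$ for some $j$ that is a cut at $t$. The next statement is the reduction to simple $\eta$-integral templates with which the proof of the lower bound in \cite{DFSU} begins.

\begin{prop}[\cite{DFSU}]\label{Prop_simple}
For every template $\mb f$ and every $\eta>0$ there is a template $\mb g\sim\mb f$ such that
\begin{enumerate}
\item all corners of $\mb g$ lie in $\eta\bZ$, and its sets of splits, mergers and transfers are pairwise disjoint;
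\item $f_{j+1}(t)-f_j(t)\ge\eta$ whenever $g_j(t)<g_{j+1}(t)$;
\item $\ldel(\mb g)\ge\ldel(\mb f)$ and $\udel(\mb g)\ge\udel(\mb f)$.
\end{enumerate}
\end{prop}

We now add markings. A \textit{full flag} of $(\bZ/N)^k$ is the chain of submodules spanned by the initial segments of a basis. The group $\SL_k(\bZ)$ acts transitively on such flags. The \textit{reduction} of a rational subspace $V$ is the image of $V\cap\bZ^k$ modulo $N$.

A \textit{marking modulo $N$} of $\mb f$ assigns to each time $t$ and each cut $j$ at $t$ a submodule $M_j(t)\subset(\bZ/N)^d$, in such a way that
\begin{itemize}
\item for each $t$, the $M_j(t)$ are the members of rank $j$ of some full flag;
\item $M_j$ is constant on every interval on which $j$ is a cut.
\end{itemize}
The marking is \textit{constant} if one full flag serves for all $t$. For a shift $\mb b\in N^{-1}\bZ^m$, let $f_{\mb b}(t)=f_j(t)$, where $j$ is the least cut with $N\wt{\mb b}\bmod N\in M_j(t)$. This is a continuous function of $t$. We say that $A$ \textit{follows} $(\mb f,M)$ if
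\[
\lam_j(A,t)\asymp e^{f_j(t)}\quad\text{and}\quad\Del_{\mb b}(A,t)\asymp e^{f_{\mb b}(t)}
\]
for all $j$ and all shifts $\mb b\in N^{-1}\bZ^m$.

In Proposition \ref{Prop_simple} every cut of $\mb g$ is a cut of $\mb f$. Hence a marking of $\mb f$ restricts to one of $\mb g$. If $j$ is the cut defining $f_{\mb b}(t)$, then $g_{\mb b}(t)=g_j(t)$. So the two marked templates are followed by the same matrices.

\subsection{Invariant flags}
Let $E^+=\bR^m\times\{\mb0\}$ and $E^-=\{\mb0\}\times\bR^n$. A subspace $W$ is \textit{invariant} if $W=(W\cap E^+)\oplus(W\cap E^-)$. Flags may from now on be partial, and their members are indexed by dimension. The \textit{type} of an invariant flag $(W_j)$ is given by $p_j=\dim(W_j\cap E^+)$. Every type of a template occurs in this way, and $O(m)\times O(n)$ acts transitively on the invariant flags of a given type. Put
\[
v_Z=\begin{pmatrix}I_m&\\Z&I_n\end{pmatrix}.
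\]
Let $P\subset\GL_d(\bR)$ be the group generated by the $v_Z$ and the block diagonal matrices, and let $U=\{u_X\}$. The set $PU$ is a Zariski open neighborhood of the identity.

\begin{prop}\label{Prop_move}
There are $\rho,C_0>0$, depending only on $m$ and $n$, with the following property. Let $(p_j)$ be a type and let $\cW$ be a flag such that either
\begin{enumerate}
\item $\cW$ is within distance $\rho$ of an invariant flag of type $(p_j)$, or
\item $\cW$ is invariant of a type $(p_j')$ with $p_j'\le p_j$ for all $j$.
\end{enumerate}
Then $v_Tu_X\cW$ is invariant of type $(p_j)$ for some $X,T$ with $\|X\|\le\frac12$ and $\|T\|\le C_0$.
\end{prop}
\begin{proof}
In case (1), some element close to the identity maps $\cW$ to the invariant flag. Write it as $lv_Tu_X$ with $l$ block diagonal, and note that $l$ preserves invariance and type.

In case (2), let $\cO$ be the $P$-orbit containing the invariant flags of type $(p_j)$. We claim that $\cW\in\overline\cO$. Describe an invariant flag by an ordered basis of vectors from $E^+\cup E^-$. If $e^-\in E^-$ is immediately followed by $e^+\in E^+$, then replacing $e^-$ by $e^-+\eps e^+$ gives a flag in the $P$-orbit of the flag with $e^-$ and $e^+$ exchanged. Since $p_j'\le p_j$, a sequence of such exchanges leads from type $(p_j')$ to type $(p_j)$. This proves the claim.

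The flags $pu_X\cW$ with $p\in P$ and $\|X\|<\frac12$ form a neighborhood of $\cW$. So $u_X\cW\in\cO$ for one such $X$, and then a suitable $v_T$ makes it invariant. Up to $O(m)\times O(n)$ there are finitely many cases, which gives the bound on $T$.
\end{proof}

The following proposition will keep small errors from adding up.

\begin{prop}\label{Prop_drift}
If $\zeta>0$ is small in terms of $m$ and $n$, the following holds. Let $e^{-\kappa\tau}\le\frac12$, and let $h_{i+1}=a_\tau u_{X_i}h_i$ with $\|X_i\|\le1$. Let $w$ be a nonzero multivector representing a subspace $V$. Suppose that for $i_0\le i\le i_1$ there is $Z_i$ with $\|Z_i\|\le\zeta$ such that $v_{Z_i}h_iV$ is invariant and meets $E^+$ and $E^-$ in dimensions $p$ and $q$. Then
\[
\log\|h_iw\|-\Big(\frac pm-\frac qn\Big)i\tau,\qquad i_0\le i\le i_1,
\]
has oscillation bounded in terms of $m$ and $n$.
\end{prop}
\begin{proof}
Put $\sigma=\frac pm-\frac qn$, and let $\pi$ be the projection onto the eigenspace of the exterior power on which $a_t$ acts by $e^{\sigma t}$. The vector $w_i=v_{Z_i}h_iw$ lies in this eigenspace. We have $a_{(i-i_1)\tau}h_{i_1}=u_Yh_i$ with $\|Y\|\le2$, so
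\[
e^{\sigma(i-i_1)\tau}\pi(h_{i_1}w)=\pi(u_Yv_{-Z_i}w_i).
\]
Since $u_Y$ only adds components of higher weight, $\pi(u_Yw_i)=w_i$. The right side is therefore $w_i+O(\zeta\|w_i\|)$, and its norm is comparable to $\|h_iw\|$.
\end{proof}

\subsection{Blocks and their heights}
Fix $N\ge1$ and $\nu\ge0$. A \textit{block} is a lattice $L$ of covolume one in a Euclidean space $\bR L$ of dimension $k$, where $1\le k\le d$. When $\nu\geq 1$, a block may be \textit{decorated} by
\begin{itemize}
\item a hyperplane of $L/NL$, that is, the kernel of a surjection onto $\bZ/N$;
\item points $\beta_1,\dots,\beta_\nu\in\bR L/L$.
\end{itemize}
In that case let $Y(L)$ be the set of $y$ in the dual lattice $L^*$ whose reduction is a surjection onto $\bZ/N$ with this kernel. It is a union of cosets of $NL^*$. A \textit{witness} for a tuple $(\xi_i)_{i\in I}$ of points of $\bR L/L$ is a vector $y\in Y(L)$ with $y\cdot\xi_i\notin\bZ$ for all $i\in I$. The primitive vector of which a witness is a positive multiple is again a witness.

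We use the following theorem of Neumann \cite{Neu54}. If a group is an irredundant union of at most $\nu$ cosets of subgroups, then the indices of these subgroups are finite and bounded in terms of $\nu$.

Suppose that $(\beta_i)$ has no witness. Then each coset of $NL^*$ in $Y(L)$ is covered by the kernels of the characters $y\mapsto y\cdot\beta_i$. By Neumann's theorem, an irredundant subcover only involves indices $i$ for which $N\beta_i$ has bounded order. So there is an integer $Q=Q(N,\nu)$ such that the subtuple of those $\beta_i$ with $Q\beta_i=0$ has no witness either. We call $(\xi_i)_{i\in I}$, where $I\subset\{1,\dots,\nu\}$, a \textit{trap} if $Q\xi_i=0$ for all $i\in I$ and the tuple has no witness.

Given $K\ge1$, to be fixed in Proposition \ref{Prop_contract}, put $\omega=K+2$ and
\begin{align*}
\phi(L)&=\min_{L'}\big(\log\vol L'+\omega r(k-r)\big),\\
\theta(L)&=\omega d+K+2+\min_{(\xi_i)_{i\in I}}\ \max_{i\in I}\ \log\Del(\beta_i-\xi_i+L).
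\end{align*}
The first minimum is over the sublattices $L'\subset L$, where $r\in[0,k]$ is the rank of $L'$ and $\vol\{0\}=1$. Thus $\phi\le0$. The second minimum is over the traps, and we set $\theta=\infty$ for undecorated blocks. The \textit{height} of the block is
\[
H(L)=-\min\big(\phi(L),\theta(L)\big)\in[0,\infty].
\]
It has three basic properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} A volume preserving linear map of bounded norm changes $H$ by a bounded amount.
\item\label{H2} The blocks of height at most a given number form a compact set. The decorated ones have witnesses $y$ for $(\beta_i)$ with $\|y\|$ uniformly bounded above and all $\|y\cdot\beta_i\|_\bZ$ uniformly bounded below.
\item\label{H3} If $\lam_1(L)$ is bounded below and, in the decorated case, there is a witness as in \ref{H2}, then $H(L)$ is bounded.
\end{enumerate}
Property \ref{H1} is immediate. The compactness in \ref{H2} is Mahler's criterion. A witness exists because otherwise a subtuple of $(\beta_i)$ would be a trap and $\theta$ would be $-\infty$. The bounds are uniform by compactness. For \ref{H3}, Minkowski's theorem bounds $\phi$. Moreover, every trap has an index $i$ with $y\cdot\xi_i\in\bZ$, and for this index $\Del(\beta_i-\xi_i+L)\ge\|y\cdot\beta_i\|_\bZ/\|y\|$.

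\begin{prop}\label{Prop_split}
For every $\rho'>0$ there is $C=C(\rho',K,N,\nu,d)$ with the following property. Let $L$ be a block of height zero. Fix a full flag of $\bR L$ and a full flag of $L/NL$, where the latter contains the given hyperplane if $L$ is decorated. Then $L$ has a basis of vectors of length at most $C$ whose flag is within $\rho'$ of the first flag and reduces to the second. In the decorated case, the last vector $y$ of the dual basis satisfies $\|y\cdot\beta_i\|_\bZ\ge1/C$ for all $i$.
\end{prop}
\begin{proof}
The data range over a compact set, and a basis that satisfies the conclusion with strict inequalities continues to do so for nearby data. So it suffices to fix the data and prove that the admissible flags are dense. Here a rational flag is admissible if it has the right reduction and, in the decorated case, its hyperplane is the kernel of a witness.

There is at least one admissible flag $\cV$. In the decorated case, take a primitive witness $y$ and lift the rest of the flag modulo $N$ inside $L\cap\ker y$.

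Let $\cV'$ be any rational full flag, and let $\gamma\in\SL(L)$ be a unipotent element with a single Jordan block that fixes $\cV'$. The Pl\"ucker coordinates of $\gamma^q\cV$ are polynomials in $q$. Hence $\gamma^q\cV$ converges as $q\to\infty$ to a flag fixed by $\gamma$, which must be $\cV'$. If $k!N$ divides $q$, then $\gamma^q\equiv I$ modulo $N$. Moreover, $y\cdot\gamma^{-q}\beta_i-y\cdot\beta_i$ is a polynomial in $q$ without constant term. By Weyl's equidistribution theorem, these polynomials tend to zero modulo $1$ simultaneously along an unbounded sequence of multiples of $k!N$. Along this sequence $\gamma^q\cV$ is eventually admissible. Since rational flags are dense, we are done.
\end{proof}

Now let $\cW=(W_j)$ be an invariant flag that is rational for a lattice $\Lam$. Its \textit{blocks} are the lattices induced on the quotients $W_j/W_i$ of consecutive members, rescaled to have covolume one. Such a quotient is the orthogonal sum of a part coming from $E^+$ and a part coming from $E^-$. The block is \textit{mixed} if both parts are nonzero, and \textit{pure} otherwise. The space
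\[
\mathfrak u_\cW=\{X:u_X\cW=\cW\}=\{X:X(W_j\cap E^-)\subset W_j\cap E^+\text{ for all }j\}
\]
has dimension $\delta(\mb f,t)$ when $\cW$ has the type of $\mb f$ at time $t$.

\begin{prop}\label{Prop_contract}
For all sufficiently large $\tau$ there is $K$ with the following property. Let $\Lam$ and $\cW$ be as above, with any decorations on the blocks. For at least half of the $X$ in the ball $\{X\in\mathfrak u_\cW:\|X\|\le\frac12\}$, in the sense of Lebesgue measure, and for every block diagonal $l$ with $\|l^{\pm1}\|\le2$, the map $la_\tau u_X$ takes each mixed block $L$ to a block of height at most $\max(0,H(L)-1)$.
\end{prop}
\begin{proof}
Let $L$ be a mixed block of rank $k$, and let $g$ be the map induced on it by $la_\tau u_X$, rescaled to preserve volume. For $0<r<k$ and $0\neq w\in\bigwedge^r\bR L$, let $R_w(X)$ be the projection of $u_Xw$ onto the sum of the expanding eigenspaces of the rescaled flow.

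The polynomial $R_w$ does not vanish identically on $\mathfrak u_\cW$. Otherwise, the orbit of $w$ under the expanding horospherical subgroup of $\SL(\bR L)$ would lie in the sum of the other eigenspaces. That sum is a proper subspace preserved by the opposite parabolic subgroup. It would then contain the whole orbit $\SL(\bR L)w$, contrary to irreducibility.

For unit vectors $w$, the $R_w$ thus form a compact family of nonzero polynomials. So the measure of $\{X:\|R_w(X)\|<c\}$ tends to zero with $c$, uniformly in $w$. Hence, for large $\tau$ and every $w$, the inequality
\begin{equation}\label{Eq_expand}
\log\|gw\|\ge\log\|w\|+1
\end{equation}
holds for all $l$ outside a proportion $1/(2d(d+\nu Q^d))$ of the ball. Fix such a $\tau$. Let $K\ge1$ be such that $g$ changes the logarithm of the norm of any multivector by at most $K$.

Call a primitive sublattice of rank $0<r<k$ dangerous if its term in the definition of $\phi(L)$ is at most $\phi(L)+K+1$. There is at most one of each rank. Indeed, suppose that $L'$ and $L''$ are two of them. Since
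\[
\vol(L'\cap L'')\vol(L'+L'')\le\vol L'\vol L'',
\]
the terms of $L'\cap L''$ and $L'+L''$ add up to at most $2\phi(L)+2K+2-2\omega<2\phi(L)$, which is impossible.

In each mixed block, impose \eqref{Eq_expand} for the dangerous sublattices, and for a shortest vector of each grid $\beta_i-\xi+L$ with $Q\xi=0$ that misses the origin. This excludes at most half of the ball. For the remaining $X$ we get $\phi(gL)\ge\min(0,\phi(L)+1)$.

Every vector of such a grid other than the chosen shortest one has length at least $\lam_1(L)/2$, and $\log\lam_1(L)\ge\phi(L)-\omega d$. Therefore
\[
\log\Del\big(g(\beta_i-\xi+L)\big)\ge\min\big(\log\Del(\beta_i-\xi+L)+1,\ \phi(L)-\omega d-K-1\big).
\]
It follows that $\theta(gL)\ge\min(\theta(L),\phi(L))+1$, which completes the proof.
\end{proof}

\section{Dimension estimates for marked templates}\label{sec4}
The remaining theorems follow from the next one.

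\begin{thm}\label{Thm_Sec4}
Let $(\mb f,M)$ be a marked template modulo $N$. Let $\cB$ be a finite set of irrational shifts, which is empty unless the marking is constant. Then the set of $A$ that follow $(\mb f,M)$ and satisfy $\Del_{\mb b}(A,t)\asymp\lam_d(A,t)$ for all $\mb b\in\cB$ is nonempty. Its Hausdorff dimension is at least $\ldel(\mb f)$, and its packing dimension is at least $\udel(\mb f)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm_1}]
Let $N$ be a common denominator of the rational members of $\cB$. Take any template $\mb f\sim\mb h_A$ with $A\in S$, and mark it by the reduction of the given flag. If $N\mb b\in\bZ^m$, then $\wt{\mb b}\in V_j+\bZ^d$ exactly when $N\wt{\mb b}\bmod N$ lies in the reduction of $V_j$. Thus $f_{\mb b}=f_{\ell(\mb b)}$. The matrices given by Theorem \ref{Thm_Sec4} therefore lie in $S$ and have the required property. Taking the supremum over $\mb f$ and using \eqref{Eq_upper} finishes the proof.
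\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_3}]
Let $\mb f\sim\mb h_A$ be a template. Take $\mb g$ from Proposition \ref{Prop_simple}, with $\eta$ larger than twice the bound on $\mb f-\mb h_A$. On an interval where $0<j<d$ is a cut of $\mb g$, we have $\lam_j(A,t)<\lam_{j+1}(A,t)$. So the span of the integer vectors realizing the first $j$ minima is constant there. The reductions of these spans form a marking $M$ of $\mb g$.

By Proposition \ref{Prop_grid}, $A$ follows $(\mb g,M)$. Since the contraction rates of $\mb g$ are at least those of $\mb f$, \eqref{Eq_upper} gives the upper bounds. The lower bounds and the existence statement are contained in Theorem \ref{Thm_Sec4}.
\end{proof}

\subsection{Choice of the initial lattice}
We may start from any lattice, at the price of adding finitely many irrational points. Since $\Gamma(N)$ is Zariski dense, there is a finite set $\Gamma_0\subset\Gamma(N)$ such that the sets $PU\gamma^{-1}$, $\gamma\in\Gamma_0$, cover $\SL_d(\bR)$. List the points $\gamma\wt{\mb b}$ with $\gamma\in\Gamma_0$ and $\mb b\in\cB$ as $z_1,\dots,z_\nu$. None of them is rational.

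Fix $\eps>0$. We will find $h_0\in\SL_d(\bR)$ and a nonempty set $\mathcal K\subset M_{m,n}(\bR)$ with
\begin{equation}\label{Eq_dimK}
\dim_H\mathcal K\ge\ldel(\mb f)-\eps,\qquad\dim_P\mathcal K\ge\udel(\mb f)-\eps,
\end{equation}
such that, for $Y\in\mathcal K$ and $h=a_tu_Yh_0$,
\begin{equation}\label{Eq_goal}
\lam_j(h\bZ^d)\asymp e^{f_j(t)},\quad
\Del\big(h(\bZ^d+\wt{\mb b})\big)\asymp e^{f_{\mb b}(t)},\quad
\Del\big(h(\bZ^d+z_i)\big)\asymp e^{f_d(t)}
\end{equation}
for all $j$, all shifts $\mb b\in N^{-1}\bZ^m$, and all $i$.

This implies Theorem \ref{Thm_Sec4}. Indeed, for $\gamma\in\Gamma_0$ the relation $u_Yh_0\gamma=pu_A$ with $p\in P$ defines a diffeomorphism $Y\mapsto A$ between open sets, and the domains of these maps cover $\mathcal K$. The matrices $(a_tpa_{-t})^{\pm1}$ are bounded for $t\ge0$, and
\[
a_tu_Yh_0(\bZ^d+\gamma\wt{\mb b})=(a_tpa_{-t})\,a_tu_A(\bZ^d+\wt{\mb b}).
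\]
Finally, $\gamma\wt{\mb b}\equiv\wt{\mb b}$ modulo $\bZ^d$ when $N\mb b\in\bZ^m$.

\subsection{Fractal structure}
Choose a large $\tau$, and then $K$ as in Proposition \ref{Prop_contract}. Let $\eta$ be a large multiple of $\tau$, to be chosen last. By Proposition \ref{Prop_simple} we may assume that the corners of $\mb f$ lie in $\eta\bZ$ and that its splits, mergers and transfers occur at different times. Subtracting a constant, we also assume $F_d=0$. In this subsection, \textit{bounded} means bounded in terms of $m,n,N,\tau$ and the points $z_i$, independently of $\eta$ and $\mb f$.

A \textit{state} at time $i\tau$ consists of $h_i\in\SL_d(\bR)$, a matrix $Z_i$ with $\|Z_i\|\le\zeta$, and a rational flag $\cV=(V_j)$. Here $\zeta\le1$ is a small constant as in Proposition \ref{Prop_drift}. Writing $\wh h_i=v_{Z_i}h_i$, we require that on the interval $((i-1)\tau,i\tau)$, or on $(0,\tau)$ if $i=0$,
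\begin{itemize}
\item the indices $j$ are the cuts of $\mb f$, and $V_j$ reduces to $M_j$;
\item the flag $\wh h_i\cV$ is invariant and has the type of $\mb f$.
\end{itemize}
The blocks of the state are those of $\wh h_i\cV$ and $\wh h_i\bZ^d$. If $\nu\ge1$, the marking is constant, and we decorate the last block by the image of the hyperplane of its full flag and by the images of the points $\wh h_iz_1,\dots,\wh h_iz_\nu$. All other blocks are undecorated. The \textit{errors} of the state are
\[
e_j=\log\vol\wh h_i(V_j\cap\bZ^d)-F_j(i\tau).
\]

For each full flag modulo $N$, fix a basis of $\bZ^d$ that reduces to it and whose last dual vector has nonintegral product with each $z_i$. This is possible because the $z_i$ have infinite order modulo $\bZ^d$, so that no subtuple of them is a trap. To define the initial state, take the basis for a full flag containing the $M_j$ on $(0,\tau)$, using the flag of the marking if it is constant. Let $Z_0=0$. Let $h_0$ map the $j$-th basis vector to $\pm e^{f_j(0)}$ times a coordinate vector, the coordinate vectors being ordered so as to give the right type. All errors vanish, and all heights are bounded by \ref{H3}.

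To pass from time $t=i\tau$ to the next state, we update $\cV$ and choose $X,T$ with $\|X\|\le\frac12$ and $\|T\|\le C_0$ such that $v_Tu_X\wh h_i\cV$ is invariant of the type that $\mb f$ has on $(t,t+\tau)$. There are three cases.
\begin{enumerate}[label=(\alph*)]
\item If $t$ is a split, we refine $\cV$ inside each block that splits. Such a block is mixed, because its parts have different slopes. We will see that it therefore has height zero. By Proposition \ref{Prop_split}, we can give the new subspaces their prescribed reductions and make $\wh h_i\cV$ lie within $\rho$ of an invariant flag of the new type. We take one pair $X,T$ from Proposition \ref{Prop_move}(1).
\item If $t$ is a transfer, we keep $\cV$ and take one pair $X,T$ from Proposition \ref{Prop_move}(2).
\item Otherwise we delete the $V_j$ for which $j$ stops being a cut, if there are any. We put $T=0$ and let $X$ range over a $10e^{-\kappa\tau}$-separated subset of the set given by Proposition \ref{Prop_contract}. By a volume count, this subset can be chosen to have exactly $\lceil ce^{\kappa\tau\delta}\rceil$ elements. Here $\delta$ is the value of $\delta(\mb f,\cdot)$ on $(t,t+\tau)$, and $c>0$ depends only on $m$ and $n$.
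\end{enumerate}
A direct computation, with $Z=Z_i$, gives $v_Tu_Xv_Z=lv_{Z'}u_{X_i}$, where
\[
l=\operatorname{diag}\big(I+XZ,(I+ZX)^{-1}\big),\qquad X_i=(I+XZ)^{-1}X,
\]
and $\|Z'\|\le4C_0+2$. We have $\|l^{\pm1}\|\le2$ and $\|X_i\|\le1$. We define
\[
h_{i+1}=a_\tau u_{X_i}h_i,\qquad Z_{i+1}=e^{-\kappa\tau}Z'.
\]
Then $\|Z_{i+1}\|\le\zeta$ for large $\tau$, and
\begin{equation}\label{Eq_step}
\wh h_{i+1}=l^{-1}a_\tau v_Tu_X\wh h_i .
\end{equation}
So we obtain a state at time $t+\tau$. Since $\zeta$ is small, the values of $X_i$ in case (c) are $5e^{-\kappa\tau}$-separated.

\begin{prop}\label{Prop_fractal}
If $\eta$ is large enough, then at every positive multiple of $\eta$ all mixed blocks of the state have height zero. In particular, the construction never stops. Moreover, all errors and all heights are bounded.
\end{prop}
\begin{proof}
We assume that the first assertion holds up to some multiple of $\eta$, and show that it holds at the next one. None of the bounds obtained on the way depends on the number of steps already made.

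\textit{Errors.} Consider a subspace $V_j$ from its creation to its deletion. During this time $p_j$ is nondecreasing, so it changes at most $m$ times. Proposition \ref{Prop_drift} applies between the changes, and a single step changes $e_j$ by a bounded amount. Hence $e_j$ stays within a bounded distance $C_1$ of its value at creation.

Suppose that $V_j$ is created between consecutive members $V_{j'}\subset V_{j''}$. At that time $F_j$ is the linear interpolation of $F_{j'}$ and $F_{j''}$. By Proposition \ref{Prop_split}, $e_j$ differs from the linear interpolation of $e_{j'}$ and $e_{j''}$ by at most a bounded $C_2$. Put $C=C_1+C_2$. The concave function $Cx(d-x)$ exceeds its own linear interpolation at $x=j$ by $C(j-j')(j''-j)\ge C$. Since $e_0=e_d=0$ and the initial errors vanish, induction on the time of creation gives
\[
|e_j|\le Cj(d-j)
\]
at all times.

\textit{Pure blocks.} Blocks that merge have different slopes, so a merger always produces a mixed block. Thus a period during which a block is pure begins at time zero, or with its creation in a split, or with a transfer applied to a mixed block of height zero. In each case the initial height is bounded. For a split, this follows from Proposition \ref{Prop_split} and \ref{H3}.

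Let the block be $V_j/V_{j'}$, and let $x\in V_j\setminus V_{j'}$. While the block is pure, $\wh h_i(V_{j'}+\bR x)$ is invariant. Its type does not depend on $x$, and it changes only when $p_{j'}$ or $p_j$ does, hence at most $2m$ times. The norm of $x$ in the quotient is the ratio of the norms of the multivectors representing $V_{j'}+\bR x$ and $V_{j'}$. So Proposition \ref{Prop_drift} shows that over the whole period the block only undergoes a bounded distortion. By \ref{H1}, its height stays bounded.

\textit{Mixed blocks.} At a multiple of $\eta$, all blocks now have bounded height. If several of them merge, their scales are comparable, since the errors are bounded and the corresponding $f_j$ are equal. So the first minimum of the merged block is bounded below. If it is the last block, the witness given by \ref{H2} for the old last block is a witness for it, with similar bounds. By \ref{H3} its height is bounded.

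Therefore all heights are at most a bounded $C_3$ after the first step, whichever case applies. All the remaining steps before the next multiple of $\eta$ are of kind (c) and delete nothing. By \eqref{Eq_step} and Proposition \ref{Prop_contract}, each of them replaces the height $H$ of a mixed block by at most $\max(0,H-1)$. It suffices to take $\eta\ge(C_3+2)\tau$.
\end{proof}

\subsection{The limit set}
Along each branch of the construction,
\[
h_i=a_{i\tau}u_{Y_i}h_0,\qquad\text{where }Y_i=\sum_{i'<i}e^{-\kappa\tau i'}X_{i'} .
\]
Let $\mathcal K$ be the set of the limits $Y=\lim Y_i$.

\begin{proof}[Proof of Theorem \ref{Thm_Sec4}]
We first check \eqref{Eq_goal}. By continuity we may assume that $t\in((i-1)\tau,i\tau)$ for some $i$. Then $a_tu_Yh_0$ differs from $\wh h_i$ by a bounded factor on the left, so we may work with $\Lam=\wh h_i\bZ^d$.

By Proposition \ref{Prop_fractal}, for consecutive cuts $j'<j$ the lattice induced on $\wh h_iV_j/\wh h_iV_{j'}$ is $e^{f_j(t)}$ times a lattice from a fixed compact set. These scales increase with $j$. Lifting short bases of the quotients, we see that $\wh h_iV_j$ is spanned by lattice vectors of length $\ll e^{f_j(t)}$. Projecting to the quotients, we see that every lattice vector outside $\wh h_iV_{j'}$ has length $\gg e^{f_j(t)}$. This gives the first relation in \eqref{Eq_goal}. Since $V_j$ reduces to $M_j$, Proposition \ref{Prop_grid} gives the second one, and also the upper bound in the third.

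For the lower bound, apply \ref{H2} to the last block. It yields $y\in\Lam^*$ with $\|y\|\ll e^{-f_d(t)}$ such that $|y\cdot x|\gg1$ for every point $x$ of each of the $\nu$ grids. Hence $\|x\|\gg e^{f_d(t)}$.

It remains to prove \eqref{Eq_dimK}. Two branches that first differ in the choice of $X_i$ have limits at distance at least
\[
e^{-\kappa\tau i}\big(5e^{-\kappa\tau}-4e^{-\kappa\tau}\big)=e^{-\kappa\tau(i+1)} .
\]
Let $\mu$ be the probability measure on $\mathcal K$ that divides mass equally at each step. A ball of radius $\frac13e^{-\kappa\tau I}$ contains only limits of branches that agree in their first $I$ steps. Steps of kinds (a) and (b) occur only at positive multiples of $\eta$. Therefore, for $Y\in\mathcal K$,
\[
\frac{-\log\mu\big(B(Y,\frac13e^{-\kappa\tau I})\big)}{\kappa\tau I}
\ge\frac1{I\tau}\int_0^{I\tau}\delta(\mb f,t)\,dt-\frac{|\log c|}{\kappa\tau}-\frac{mn\tau}{\eta}.
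\]
If $\tau$ and then $\eta$ were chosen large enough, the last two terms add up to less than $\eps$. The lower and upper local dimensions of $\mu$ at every point of $\mathcal K$ are then at least $\ldel(\mb f)-\eps$ and $\udel(\mb f)-\eps$, respectively. The mass distribution principles for Hausdorff and packing dimension give \eqref{Eq_dimK}.
\end{proof}

\end{document}
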